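\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{eg}{Example}

\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{A devil's staircase from sums over fractions\\
and its differentiation at Liouville numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kwon's function $\Delta$ sends a slope $\alpha$ to the base in which the
mechanical word of that slope represents $1$. He proved that at an
irrational $\alpha$ the derivative of $\Delta$ vanishes if the
irrationality base of $\alpha$ is less than $\Delta(\alpha)$, and does not
exist if it is greater. We give a short proof from the equation
$\sum_{0<p/q<\alpha}\Delta(\alpha)^{-q}=1$ and the mean value theorem.
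The argument also settles the case of equality.
\end{abstract}

\section{Introduction}

The rotation of the circle by a real number $\alpha>0$ is coded by the
\textit{upper mechanical word} $a_1a_2\cdots$ of \textit{slope} $\alpha$,
where
$$a_n=\lceil n\alpha\rceil-\lceil (n-1)\alpha\rceil .$$
For irrational $\alpha$ this is a \textit{Sturmian word}. If $\alpha$ is
rational, with denominator $s$ in lowest terms, then it repeats the
\textit{Christoffel word} $a_1\cdots a_s$; see \cite{Lo}. A second kind of
coding comes from the map $T_\beta(x)=\beta x \bmod 1$ with $\beta>1$. The
digits $d_n=\lfloor\beta T_\beta^{n-1}(1)\rfloor$ form the
\textit{$\beta$-expansion} $d_\beta(1)=d_1d_2\cdots$, and they satisfy
$\sum_{n\geq1}d_n\beta^{-n}=1$.

Chi and Kwon \cite{CK} matched the two codings for irrational slopes, and
showed that the resulting bases are transcendental. Kwon \cite{Kw} added
the rational slopes and obtained a function
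$\Delta:[0,\infty)\to\mathbb{R}$. Here $\Delta(0)=1$, and for $\alpha>0$
the value $\Delta(\alpha)$ is the base $\beta>1$ for which
\begin{equation}\label{def}
d_\beta(1)=
\begin{cases}
a_1a_2a_3\cdots & \text{if $\alpha$ is irrational},\\
a_1\cdots a_{s-1}(a_s+1)00\cdots & \text{if $\alpha$ has denominator $s$}.
\end{cases}
\end{equation}
(These words are written $bc_\alpha$ and $bz_{p,q}b$ in \cite{Kw}.) The
function is strictly increasing and jumps at every positive rational.

Let $\|x\|$ be the distance from $x$ to the nearest integer. Sondow's
\textit{irrationality base} \cite{Son} of an irrational $\alpha$ is
$$\theta(\alpha)=\sup\Bigl\{\lambda>0:\
\liminf_{q\to\infty}\lambda^q\frac{\|q\alpha\|}{q}=0\Bigr\}\in[1,\infty].$$
It can exceed $1$ only at Liouville numbers. The main theorem of
\cite{Kw}, Theorem 4.12 there, states that for every irrational
$\alpha>0$,
\begin{enumerate}
\item[(i)] $\theta(\alpha)<\Delta(\alpha)$ implies $\Delta'(\alpha)=0$,
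\item[(ii)] $\theta(\alpha)>\Delta(\alpha)$ implies that $\Delta$ is not
differentiable at $\alpha$.
\end{enumerate}
Kwon constructs $\Delta$ from the lexicographic order on mechanical words
and Parry's characterization of the words $d_\beta(1)$. He then bounds the
increments of $\Delta$ from above and from below by separate arguments.
The lower bound needs a theorem on the $T_\beta$-orbit of $1$, quoted from
two other papers. It is applied at points chosen by means of continued
fractions and best approximations.

The proof in this paper needs none of these tools. The digits $a_n$ are
not monotone in $\alpha$, but their partial sums are. Passing to partial
sums turns (\ref{def}) into
\begin{equation}\label{main}
\sum_{p/q<\alpha}\Delta(\alpha)^{-q}=1 .
\end{equation}
Throughout, such sums run over all pairs $(p,q)$ of positive integers,
\textit{coprime or not}. Raising $\alpha$ now only adds positive terms, so
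there is no cancellation to control. One use of the mean value theorem
shows that $|\Delta(t)-\Delta(\alpha)|$ is comparable to
$\Delta(\alpha)^{-m}$, where $m$ is the least denominator of a fraction
between $\alpha$ and $t$. Both (i) and (ii) follow in a few lines.

The whole proof, including the construction of $\Delta$, consists of
Proposition \ref{root}, Lemma \ref{key} and Theorem \ref{derivative}, and
it uses nothing beyond calculus. The other statements are by-products. We
recover the basic properties of $\Delta$ and its Lipschitz orders, and we
answer the two questions that close \cite{Kw}: the equality
$\theta(\alpha)=\Delta(\alpha)$ does occur, and $0<\Delta'(\alpha)<\infty$
does not.

The series in (\ref{main}) is not new. It is the Hecke--Mahler series, and
its link with Sturmian words through partial summation is classical; see
Laurent and Nogueira \cite{LN}, who use it to study a staircase in a fixed
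base. Equations of the same kind, summed over the fractions in a rotation
interval, give the entropy bounds of Alsed\`a, Llibre, Misiurewicz and
Tresser \cite{ALMT} for Lorenz-like maps. The inverse of $\Delta$ appears
in work on digit frequencies and on maps with a hole \cite{BCH,Cl}. Our
last step, from denominators to derivatives, is the familiar argument for
Thomae-type functions, as in \cite{Va}. Kwon later studied
$\sum a_n\beta^{-n}$ as a pure jump function of $\alpha$ \cite{Kw2} and as
a function of two variables \cite{Kw3}. We have not been able to consult
these two papers, and we claim no priority for the by-products.

\section{Fractions and a devil's staircase}

For $\alpha>0$ and $y>1$, put
$$F(\alpha,y)=\sum_{p/q<\alpha}y^{-q}
=\sum_{q\geq1}(\lceil q\alpha\rceil-1)\,y^{-q}.$$
The coefficients of this power series in $1/y$ are nonnegative and
asymptotic to $q\alpha$. So $F(\alpha,y)$ is differentiable in $y$, and
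decreases strictly from $\infty$ to $0$ on $(1,\infty)$. It increases
strictly with $\alpha$, because the fractions are dense. Hence
$F(\alpha,y)=1$ has a unique root $y>1$, and this root increases strictly
with $\alpha$.

\begin{prop}\label{root}
For $\alpha>0$, the root $\beta$ of $F(\alpha,\beta)=1$ is the unique base
satisfying {\rm(\ref{def})}. Thus $\Delta$ is well defined, strictly
increasing, and satisfies {\rm(\ref{main})}.
\end{prop}

\begin{proof}
For $k\geq0$, partial summation gives
$$r_k:=\sum_{n\geq1}a_{k+n}\beta^{-n}
=(1-\beta^{-1})\sum_{n\geq1}
\bigl(\lceil(k+n)\alpha\rceil-\lceil k\alpha\rceil\bigr)\beta^{-n}.$$
In particular
$r_0=(1-\beta^{-1})\bigl(F(\alpha,\beta)+\frac1{\beta-1}\bigr)=1$. Since
$\lceil(k+n)\alpha\rceil-\lceil k\alpha\rceil\leq\lceil n\alpha\rceil$, we
have $0\leq r_k\leq1$, with $r_k=1$ if $k\alpha\in\mathbb{Z}$. Conversely,
$r_k=1$ forces equality for every $n$. Then
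$\lceil jk\alpha\rceil=j\lceil k\alpha\rceil$ for all $j\geq1$, and
dividing by $j\to\infty$ gives $k\alpha\in\mathbb{Z}$.

Now $\beta r_{k-1}=a_k+r_k$. By induction, as long as none of
$\alpha,\ldots,k\alpha$ is an integer, $d_k=a_k$ and $T_\beta^k(1)=r_k$.
At the first $s\geq1$ with $s\alpha\in\mathbb{Z}$, if there is one, we get
$d_s=a_s+1$ and $T_\beta^s(1)=0$. This is (\ref{def}). No other base has
the same digits, because $\sum d_ny^{-n}=1$ has only one root $y>1$.
\end{proof}

For distinct $\alpha,t>0$, let $m(\alpha,t)$ be the least denominator of a
fraction in the half-open interval
$$I=[\min(\alpha,t),\max(\alpha,t)).$$

\begin{lem}\label{key}
Let $0<u<v$. There are constants $c,C>0$ such that, for all distinct
$\alpha,t\in[u,v]$,
$$c\,\Delta(\alpha)^{-m(\alpha,t)}\leq|\Delta(t)-\Delta(\alpha)|
\leq C\,\Delta(\alpha)^{-m(\alpha,t)}.$$
\end{lem}

\begin{proof}
Write $\beta=\Delta(\alpha)$, $m=m(\alpha,t)$ and
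$$S=\sum_{p/q\in I}\beta^{-q}=|F(t,\beta)-F(\alpha,\beta)|.$$
Since $F(\alpha,\beta)=1=F(t,\Delta(t))$, the mean value theorem gives
$$S=|F(t,\beta)-F(t,\Delta(t))|
=|\Delta(t)-\beta|\sum_{p/q<t}q\,\xi^{-q-1}$$
for some $\xi\in[\Delta(u),\Delta(v)]$. The last sum increases with $t$
and decreases with $\xi$. It therefore lies between its values at
$(t,\xi)=(u,\Delta(v))$ and $(v,\Delta(u))$, which are positive and
finite. So it suffices to compare $S$ with $\beta^{-m}$.

One term of $S$ is $\beta^{-m}$, so $S\geq\beta^{-m}$. In the other
direction, $(m-1)|I|<1$, since otherwise $I$ would contain a fraction with
denominator $m-1$. For $k\geq0$, the number of $p$ with $p/(m+k)\in I$ is
thus at most $1+(m+k)|I|\leq2+(k+1)v$. Hence
$$S\leq\beta^{-m}\sum_{k\geq0}\bigl(2+(k+1)v\bigr)\Delta(u)^{-k},$$
and this convergent series depends only on $u$ and $v$.
\end{proof}

\begin{rmk}
The number $m(\alpha,t)$ is also the first position at which the
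mechanical words of slopes $\alpha$ and $t$ differ. So Lemma \ref{key} is
a sharp common form of the two estimates in
\cite[Lemmas 2.5 and 4.11]{Kw}.
\end{rmk}

Before differentiating, we recover the rest of \cite[Theorem 2.7]{Kw}. It
is not needed for (i) and (ii).

\begin{thm}\label{basic}
The function $\Delta$ has these properties.
\begin{enumerate}
\item[{\rm(a)}] It is left-continuous at every $\alpha>0$, and
right-continuous there if and only if $\alpha$ is irrational.
\item[{\rm(b)}] Its range has Lebesgue measure zero.
\item[{\rm(c)}] Its values at rationals are algebraic integers, and its
values at irrationals are transcendental.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Fractions with bounded denominator have no accumulation point. So
$m(\alpha,t)\to\infty$ as $t\to\alpha-$, and also as $t\to\alpha+$ if
$\alpha$ is irrational. If $\alpha$ has denominator $s$, then
$m(\alpha,t)\leq s$ for all $t>\alpha$. Apply Lemma \ref{key}.

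(b) Remove from $[u,v]$ the $O(N^2)$ fractions with denominator at most
$N$. By Lemma \ref{key}, the image of each remaining interval has diameter
at most $C\Delta(u)^{-N}$. So $\Delta([u,v])$ has outer measure
$O(N^2\Delta(u)^{-N})$, which tends to $0$.

(c) For rational $\alpha>0$, (\ref{def}) gives
$\beta^s=a_1\beta^{s-1}+\cdots+a_s+1$. The transcendence is the earlier
result of \cite{CK}. As in \cite{Kw}, it rests on a quoted theorem: by
Loxton and van der Poorten \cite{LP} (see also \cite[Theorem 5]{LN}), the
number $\sum_{q\geq1}\lfloor q\alpha\rfloor x^q$ is transcendental
whenever $\alpha$ is irrational and $x$ is algebraic with $0<|x|<1$. By
(\ref{main}) this sum equals $1$ at $x=1/\Delta(\alpha)$, so
$\Delta(\alpha)$ is not algebraic.
\end{proof}

\section{Analysis on the staircase and irrationality bases}

In this section $\alpha>0$ is irrational, $\beta=\Delta(\alpha)$, and
$c,C$ are the constants of Lemma \ref{key} for the interval
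$[\alpha/2,2\alpha]$. We put
$$D(t)=\frac{\Delta(t)-\Delta(\alpha)}{t-\alpha}>0,
\qquad E_q=\beta^q\,\frac{\|q\alpha\|}{q}.$$
We can now prove Kwon's theorem.

\begin{thm}\label{derivative}
Let $\alpha>0$ be irrational.
\begin{enumerate}
\item[{\rm(a)}] If $\theta(\alpha)<\Delta(\alpha)$, then
$\Delta'(\alpha)=0$.
\item[{\rm(b)}] If $\theta(\alpha)>\Delta(\alpha)$, then
$\limsup_{t\to\alpha}D(t)=\infty$, so $\Delta$ is not differentiable at
$\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $t$ be near $\alpha$, and let $m=m(\alpha,t)$. A fraction with
denominator $m$ lies within $|t-\alpha|$ of $\alpha$, so
$|t-\alpha|\geq\|m\alpha\|/m$. As $\alpha$ is irrational, this forces
$m\to\infty$ when $t\to\alpha$. With Lemma \ref{key} it also gives
\begin{equation}\label{upper}
D(t)\leq C/E_m .
\end{equation}
Choose $\lambda$ with $\theta(\alpha)<\lambda<\beta$. Then
$\liminf_q(\lambda/\beta)^qE_q>0$ by the definition of $\theta$. Hence
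$E_q\to\infty$, and $D(t)\to0$ as $t\to\alpha$.

(b) Given $q$, let $p$ be the integer nearest to $q\alpha$, and let
$t_q=2p/q-\alpha$ be the reflection of $\alpha$ in $p/q$. Then
$|t_q-\alpha|=2\|q\alpha\|/q\to0$. For large $q$ we have
$m(\alpha,t_q)\leq q$, because $p/q$ is the midpoint of $\alpha$ and
$t_q$. Lemma \ref{key} gives
\begin{equation}\label{lower}
D(t_q)\geq c/(2E_q).
\end{equation}
Since $\theta(\alpha)>\beta$, we have $\liminf_qE_q=0$, and the claim
follows.
\end{proof}

Inequalities (\ref{upper}) and (\ref{lower}) hold whatever the value of
$\theta(\alpha)$. They lead to a criterion that includes the case
$\theta(\alpha)=\Delta(\alpha)$.

\begin{thm}\label{exact}
The function $\Delta$ is differentiable at an irrational $\alpha>0$ if and
only if $E_q\to\infty$, and then $\Delta'(\alpha)=0$.
\end{thm}

\begin{proof}
If $E_q\to\infty$, then $\Delta'(\alpha)=0$ by (\ref{upper}). Conversely,
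suppose that $\Delta'(\alpha)$ exists. Distinct fractions with
denominators at most $N$ are at least $N^{-2}$ apart. So for large $N$,
one of the two points $t=\alpha\pm1/(3N^2)$ has $m(\alpha,t)>N$. At that
point $D(t)\leq3CN^2\beta^{-N}$ by Lemma \ref{key}. Letting $N\to\infty$
gives $\Delta'(\alpha)=0$, and then $E_q\to\infty$ by (\ref{lower}).
\end{proof}

The \textit{Lipschitz order} of $\Delta$ at $\alpha$ is the supremum of
the $\zeta\geq0$ for which $|\Delta(t)-\Delta(\alpha)|/|t-\alpha|^\zeta$
is bounded near $\alpha$. The next statement contains
\cite[Theorem 4.13]{Kw}.

\begin{thm}
The Lipschitz order of $\Delta$ at an irrational $\alpha>0$ is
$\log\Delta(\alpha)/\log\theta(\alpha)$, read as $\infty$ if
$\theta(\alpha)=1$ and as $0$ if $\theta(\alpha)=\infty$.
\end{thm}

\begin{proof}
Let $\zeta>0$. Divide by $|t-\alpha|^\zeta$ instead of $|t-\alpha|$ in the
derivations of (\ref{upper}) and (\ref{lower}). This shows that the
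quotient is bounded near $\alpha$ if and only if
$\liminf_q\beta^{q/\zeta}\|q\alpha\|/q>0$. That condition holds when
$\beta^{1/\zeta}>\theta(\alpha)$, and fails when
$\beta^{1/\zeta}<\theta(\alpha)$.
\end{proof}

\section{Examples}

We finish by showing that $\theta(\alpha)=\Delta(\alpha)$ can occur, with
or without a derivative at $\alpha$. Only here do we use continued
fractions. Let $p_n/q_n$ be the convergents of
$\alpha=[b_0;b_1,b_2,\ldots]$. We need three standard facts, valid for
$n\geq1$; see \cite{Kh}. No fraction between $\alpha$ and $p_n/q_n$ has
denominator less than $q_n$. We have $\|q\alpha\|\geq\|q_n\alpha\|$ for
$1\leq q<q_{n+1}$. Finally,
$$\frac1{(b_{n+1}+2)q_n}<\|q_n\alpha\|<\frac1{b_{n+1}q_n}.$$

\begin{eg}\label{border}
Fix $j\in\{2,3\}$, and define $\alpha=[1;b_1,b_2,\ldots]$ recursively by
$$b_{n+1}=\bigl\lceil q_n^{-j}\,\Delta(p_n/q_n)^{q_n}\bigr\rceil,
\qquad n\geq0.$$
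Then $\theta(\alpha)=\Delta(\alpha)$. If $j=3$ then $\Delta'(\alpha)=0$,
and if $j=2$ then $\Delta$ is not differentiable at $\alpha$.
\end{eg}

\begin{proof}
Put $\beta=\Delta(\alpha)$. Since $m(\alpha,p_n/q_n)\geq q_n$, Lemma
\ref{key} gives $\Delta(p_n/q_n)=\beta+O(\beta^{-q_n})$. Therefore
$b_{n+1}\sim q_n^{-j}\beta^{q_n}\to\infty$, and
$$E_{q_n}\sim\frac{\beta^{q_n}}{b_{n+1}q_n^2}\sim q_n^{\,j-2}.$$
For $0<\lambda<\beta$ we get $(\lambda/\beta)^{q_n}E_{q_n}\to0$, so
$\theta(\alpha)\geq\beta$. As $\beta^q/q$ is eventually increasing, we
have $E_q\geq E_{q_n}$ for $q_n\leq q<q_{n+1}$ and large $n$. Thus
$\liminf_qE_q$ is $1$ if $j=2$, and $\infty$ if $j=3$. In both cases
$\theta(\alpha)\leq\beta$, and Theorem \ref{exact} gives the remaining
claims.
\end{proof}

Example \ref{border} answers the first question at the end of \cite{Kw}
positively. The second has a negative answer: by Theorems \ref{basic}(a)
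and \ref{exact}, no $\alpha>0$ satisfies $0<\Delta'(\alpha)<\infty$.

\end{document}
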